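\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{defn}[lem]{{\sc Definition}}
\newenvironment{rem}{\par\medskip\noindent{\it Remark:\/} }{\par\medskip}
\numberwithin{equation}{section}

\title[Short proofs of QCI bounds]{Short proofs of the pointwise bounds for
quantum completely integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_h$ be a joint eigenfunction of a quantum completely integrable system on a
compact manifold. Galkowski and Toth proved a polynomial improvement of
H\"ormander's sup bound for $u_h$ under a Morse condition. In
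Theorem~\ref{t:sup} we obtain their bound from one short-time parametrix and one
stationary phase estimate. The idea is to use polar coordinates in the two time
variables of a joint propagator. The angle acts as a Lagrange multiplier, and the
Morse condition makes the whole phase nondegenerate.

In Theorem~\ref{t:decay} we reprove their second main result, exponential decay
beyond a fold caustic. The ordinary elliptic estimate replaces the FBI transform
and the analytic pseudodifferential calculus.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq2$, be a compact Riemannian manifold without boundary. A
\emph{quantum completely integrable} (QCI) system on $M$ consists of $n$ commuting,
self-adjoint, functionally independent $h$-pseudodifferential operators
$P_1(h),\dots,P_n(h)$. Their principal symbols are real, Poisson commute, and form
the moment map
$$\mP=(p_1,\dots,p_n):T^*M\to\R^n.$$
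Throughout, $u_h$ denotes a normalized joint eigenfunction:
$$P_j(h)u_h=E_j(h)u_h,\quad j=1,\dots,n,\qquad \|u_h\|_{L^2}=1.$$

The two main results of Galkowski and Toth \cite{GT} are (i) a sup bound for $u_h$
and (ii) a decay estimate for $u_h$ outside the projection of a level set of $\mP$.
The purpose of this note is to give simpler proofs of both. No result of \cite{GT}
is used. We do not revisit the application to the ellipsoid given there.

\subsection{Supremum estimates}
Suppose that $P_1(h)=-h^2\Delta_g+V$ with $V\in C^\infty(M;\R)$, and fix
$E_1\in\R$. When $V(x)<E_1$, the set
$$\Sigma_{x,E_1}=\{\xi\in T^*_xM:\ p_1(x,\xi)=E_1\}$$
is a sphere on which $\partial_\xi p_1\neq0$.

\begin{defn}\label{d:morse}
The system is of \emph{Morse type at $x$} if, for some $f\in C^\infty(\R^n;\R)$,
the operator $Q=f(P_1,\dots,P_n)$ is $h$-pseudodifferential and its principal
symbol $q$ restricts to a Morse function on $\Sigma_{x,E_1}$.
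\end{defn}

The first result is \cite[Theorem 1]{GT}.

\begin{theo}\label{t:sup}
Let $\Omega\subset M$ be open with $\overline\Omega\subset\{V<E_1\}$, and let the
QCI system be of Morse type at each point of $\overline\Omega$. If
$E_1(h)=E_1+o(1)$, then
$$
\|u_h\|_{L^\infty(\overline\Omega)}=
\begin{cases}
O(h^{-1/4}),& n=2,\\
O(h^{-1/2}|\log h|^{1/2}),& n=3,\\
O(h^{(2-n)/2}),& n>3.
\end{cases}
$$
\end{theo}

\begin{rem}
(i) As in \cite{GT}, nothing is assumed about $E_2(h),\dots,E_n(h)$, and the
constants do not depend on them.

(ii) The function $f$ may depend on $x$. The hypothesis in \cite{GT} that $E_1$ be
a regular value of $p_1$ is not needed.
\end{rem}

\subsection{Comparison with previous proofs}
The general bound is $\|u_h\|_{L^\infty}=O(h^{(1-n)/2})$, due to Avakumovi\'c,
Levitan and H\"ormander; see \cite{Ho68}. To improve it, \cite{GT} uses separate
parametrices for the propagators of $P_1$ and $Q$. One application of stationary
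phase turns the averaged propagator of $P_1$ into a kernel whose phase is the
geodesic distance, and a second composes this kernel with the propagator of $Q$.
The resulting phase is analyzed using the invariance of $q$ along geodesics, and a
third application bounds the $L^2$ norm of the composite kernel. A potential is
treated by passing to the Jacobi metric.

For the Laplacian, Wu and Xiao \cite[Section 2]{WX} recently rederived the bound
on the way to finer results. They dominate $|u_h(x)|^2$ by a positive sum over the
joint spectrum. This classical device was applied to two commuting operators by
Toth \cite{To09}, and we use it too, so these two papers are the closest to ours.
To estimate the sum, \cite{WX} composes two parametrices by stationary phase, then
eliminates one time variable and $|\xi|$ by stationary phase, tracks the critical
point, and applies stationary phase once more on the sphere. Two further
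applications handle a microlocal cutoff.

Under the different hypothesis that the fiber differentials are independent, there
are estimates of Tacy \cite{Ta}, which build on Koch--Tataru--Zworski \cite{KTZ},
and pointwise Weyl laws of Eswarathasan--Greenleaf--Keeler \cite{EGK}.

Our contribution is a way to remove the composition and all the intermediate
reductions. Write the two times as $(t\cos\theta,t\sin\theta)$. The joint
propagator is then the propagator of the single operator
$P_1\cos\theta+Q\sin\theta$. On the diagonal, at the joint eigenvalue
$(\lambda,\mu)$ of $(P_1,Q)$, its phase is
$$t\,\big[(p_1-\lambda)\cos\theta+(q-\mu)\sin\theta+O(t)\big].$$
Up to $O(t)$, the bracket is the Lagrange function of $q$ under the constraint
$p_1=\lambda$. Its Hessian in the $n+1$ variables $(\theta,\xi)$ is the bordered
Hessian of elementary calculus, which the Morse condition makes invertible. A
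single stationary phase estimate then gives
\begin{equation}\label{e:main}
|u_h(x)|^2\leq Ch^{-n}\int_0^1(1+t/h)^{-\frac{n+1}2}\,t\,dt,
\end{equation}
which contains all three cases of Theorem~\ref{t:sup}. The distance function does
not appear, and the potential needs no separate argument.

\subsection{Exponential decay estimates}
Now let $M$ be real-analytic, and let the $P_j(h)$ be $h$-differential operators of
order at most $m$ with real-analytic coefficients. Here $P_1$ need not be a
Schr\"odinger operator. Assume joint ellipticity:
\begin{equation}\label{e:ell}
\sum_j p_j(x,\xi)^2\geq c|\xi|^{2m}-C .
\end{equation}
For a regular value $E\in\mP(T^*M)$, and with $\pi:T^*M\to M$ the projection, put
$$\Lambda=\mP^{-1}(E),\qquad K=\pi(\Lambda).$$
Then $\Lambda$ is a compact Lagrangian. Its \emph{caustic} is
$\Lambda\cap\pi^{-1}(\partial K)$, and the caustic is a \emph{fold} if
$\pi|_\Lambda$ has a fold singularity at each of its points.

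Beyond a fold, $\Lambda$ continues as two conjugate branches of complex solutions
$\zeta$ of $\mP(x,\zeta)=E$. The \emph{action} is $S(x)=\int\Im\zeta\cdot dx$,
integrated from the caustic along the branch that makes it positive (see
Section~\ref{s:fold}). We set $S=0$ on $K$. As in \cite{GT}, $S$ is understood to
be a single function near $K$. That is, the statement presupposes that folds over
the same point of $\partial K$ give the same action.

\begin{theo}\label{t:decay}
Under these assumptions, suppose that the caustic is a fold and that
$(E_1(h),\dots,E_n(h))\to E$. There is a neighborhood $U$ of $K$, independent of
$h$, such that for every $\epsilon>0$ and $0<h\leq h_0(\epsilon)$,
$$|u_h(x)|\leq e^{(\epsilon-S(x))/h},\qquad x\in U.$$
\end{theo}

The assertion of \cite[Theorem 3]{GT} is that
$e^{(1-\epsilon)S/h}u_h=O_\epsilon(e^{\beta(\epsilon)/h})$ on compact subsets of
$U\setminus K$, with $\beta(\epsilon)=O(\epsilon^{1/2})$. Since $S\geq0$, this
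follows with $\beta(\epsilon)=\epsilon$.

The proof in \cite{GT} uses weighted estimates for an FBI transform on
$I$-Lagrangian manifolds, and then inverts the transform with exponentially small
errors, uniformly in an auxiliary parameter. We keep two ideas from that proof: the
description of the complex branches near a fold, and the ellipticity of the system
after conjugation by a weight growing more slowly than $S$. We then flatten the
weight away from $K$, so that it is defined on all of $M$. Conjugation by a smooth
weight preserves differential operators, so the $C^\infty$ elliptic estimate
finishes the proof. This use of weights is the method of Combes--Thomas \cite{CT}
and Agmon \cite{Ag}; see \cite[Chapter 6]{DS} for semiclassical Schr\"odinger
operators.

\section{The sup bound: proof of Theorem \ref{t:sup}}

Since $\overline\Omega$ is compact, it suffices to prove \eqref{e:main} for $x$
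near a fixed $x_0\in\overline\Omega$. Choose local coordinates at $x_0$. Write
$P=P_1$, $p=p_1$, $\Sigma=\Sigma_{x_0,E_1}$, and let $Q$ be given by
Definition~\ref{d:morse} at $x_0$. Then $Q$ is self-adjoint, it commutes with $P$,
and $u_h$ is an eigenfunction of $Q$.

Adding a multiple of $P$ to $Q$ preserves these properties and changes $q|_\Sigma$
by a constant. Taking the multiple large, we may assume that
\begin{equation}\label{e:dq}
\partial_\xi q\neq0\quad\text{on }\Sigma .
\end{equation}
Write $Pu_h=\lambda u_h$ and $Qu_h=\mu u_h$, so that $\lambda\to E_1$. Since $P$
is elliptic, $u_h$ is bounded in every semiclassical Sobolev space $H^s_h$. Hence
$|\mu|=\|Qu_h\|_{L^2}\leq C_0$ for a fixed $C_0$. For $\theta\in S^1=\R/2\pi\Z$,
set
$$H_\theta=P\cos\theta+Q\sin\theta .$$

\subsection{Two standard facts}
The first is the short-time parametrix for one Hamiltonian; see
\cite[Chapters 8 and 10]{DS} or \cite[\S10.2 and \S14.3]{Zw}. For small $t$, $x$
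near $x_0$ and bounded $\xi$, let $\varphi(t,\theta,x,\xi)$ solve
\begin{equation}\label{e:HJ}
\partial_t\varphi=(p\cos\theta+q\sin\theta)(x,\partial_x\varphi),
\qquad \varphi|_{t=0}=x\cdot\xi .
\end{equation}
Let $J$ be a bounded open interval and $\chi\in C_c^\infty(J)$. Then there is
$t_0>0$ such that, for $|t|\leq t_0$ and $x,y$ near $x_0$,
\begin{multline}\label{e:par}
\big[e^{itH_\theta/h}\chi(P)\big](x,y)\\
=(2\pi h)^{-n}\int e^{i(\varphi(t,\theta,x,\xi)-y\cdot\xi)/h}\,
a(t,\theta,x,y,\xi;h)\,d\xi+O(h^\infty),
\end{multline}
where $a$ is bounded in $C^\infty$ uniformly in $h$ and is supported in
$\{p(x,\xi)\in J\}$. The angle is only a smooth, compact parameter in the eikonal
and transport equations, so $\varphi$ and $a$ are smooth in $\theta$. The remainder
is uniform by Duhamel's formula: $e^{itH_\theta/h}$ is unitary and commutes with
$P$, so it is uniformly bounded on each $H_h^s$.

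The second fact is the upper bound of stationary phase. We recall the usual proof
by squaring (cf.\ \cite[Chapter 8]{SS}) to display its uniformity.

\begin{lem}\label{l:sp}
Let $Z\subset S^1\times\R^n$ be compact. Let $\Phi$ and $a$ range over bounded sets
of smooth functions on a fixed neighborhood of $Z$, with $\Phi$ real,
$\supp a\subset Z$, and $|\Phi'|+|\det\Phi''|\geq c>0$ on $\supp a$. Then, with a
uniform constant,
$$\Big|\int e^{is\Phi(z)}a(z)\,dz\Big|\leq C(1+s)^{-\frac{n+1}2},\qquad s\geq0.$$
\end{lem}

\begin{proof}
Take $s\geq1$. By a fixed fine partition of unity, we may assume that $a$ is
supported in a small ball on which either $|\Phi'|\geq c/4$, or $\Phi''$ is so
close to a matrix with $|\det|\geq c/2$ that
$|\Phi'(z+w)-\Phi'(z)|\geq c'|w|$. In the first case, integration by parts gives
rapid decay. In the second, the squared modulus of the integral is
$$\iint e^{is(\Phi(z+w)-\Phi(z))}a(z+w)\overline{a(z)}\,dz\,dw .$$
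As a function of $z$, the quotient $(\Phi(z+w)-\Phi(z))/|w|$ has bounded
derivatives and a gradient of length at least $c'$. Integration by parts in $z$
gives the bound $C\int(1+s|w|)^{-n-2}dw\leq Cs^{-n-1}$.
\end{proof}

\subsection{The Morse condition and Lagrange multipliers}

\begin{lem}\label{l:lag}
For every $\mu\in\R$, the function on $S^1\times\R^n$ given by
$$\Phi_0(\theta,\xi)=(p(x_0,\xi)-E_1)\cos\theta+(q(x_0,\xi)-\mu)\sin\theta$$
has no degenerate critical point with $\xi\in\Sigma$.
\end{lem}

\begin{proof}
Near a point of $\Sigma$, use fiber coordinates $(r,\eta)\in\R\times\R^{n-1}$ with
$r=p-E_1$. Then $\Phi_0=r\cos\theta+(q-\mu)\sin\theta$, and at a critical point
with $r=0$,
$$(q-\mu)\cos\theta=0,\qquad \cos\theta+q_r\sin\theta=0,\qquad
q_\eta\sin\theta=0 .$$
The second equation forces $\sin\theta\neq0$, so $q_\eta=0$. By \eqref{e:dq},
$q_r\neq0$. Hence $\cos\theta\neq0$ and $q=\mu$. The Hessian in $(\theta,r,\eta)$
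is therefore
$$\begin{pmatrix}
0&-1/\sin\theta&0\\
-1/\sin\theta&*&*\\
0&*&q_{\eta\eta}\sin\theta
\end{pmatrix}.$$
Its determinant is $-(\sin\theta)^{n-3}\det q_{\eta\eta}$, which is nonzero because
$q|_\Sigma$ is Morse.
\end{proof}

\subsection{Proof of Theorem \ref{t:sup}}
Put
$$\Phi(\theta,\xi;t,x,\lambda,\mu)
=\frac{\varphi(t,\theta,x,\xi)-x\cdot\xi}{t}-\lambda\cos\theta-\mu\sin\theta .$$
By \eqref{e:HJ}, $\Phi$ is smooth across $t=0$, and it equals $\Phi_0$ when
$(t,x,\lambda)=(0,x_0,E_1)$. Let primes denote derivatives in $(\theta,\xi)$. By
Lemma~\ref{l:lag}, the continuous function $|\Phi'|+|\det\Phi''|$ is positive on
the compact set where $(t,x,\lambda)=(0,x_0,E_1)$, $\xi\in\Sigma$ and
$|\mu|\leq C_0$. So there are $c>0$ and $0<\delta<1$ such that
\begin{equation}\label{e:nd}
|\Phi'|+|\det\Phi''|\geq c
\end{equation}
whenever $|\mu|\leq C_0$ and $|t|$, $|x-x_0|$, $|\lambda-E_1|$, $|p(x,\xi)-E_1|$
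are all at most $\delta$.

Let $J=(E_1-\delta,E_1+\delta)$, and take $\chi\in C_c^\infty(J;[0,1])$ equal to
$1$ near $E_1$. Then $\chi(\lambda)=1$ for small $h$. Fix $t_0\leq\delta$ for which
\eqref{e:par} holds. Choose a real radial function in
$C_c^\infty(\{T\in\R^2:|T|<t_0/2\})$ with integral $1$, and write its convolution
with itself as $b(|T|)$. Then
$$\rho(\sigma)=\int_{\R^2}e^{iT\cdot\sigma}b(|T|)\,dT$$
is the square of a real function, and $\rho(0)=1$.

Since $Q$ preserves the finite-dimensional eigenspaces of $P$, we can complete
$u_h$ to an orthonormal basis $(e_k)$ with $Pe_k=\lambda_ke_k$ and
$Qe_k=\mu_ke_k$. Using positivity, and then polar coordinates
$T=(t\cos\theta,t\sin\theta)$, we get
\begin{align*}
|u_h(x)|^2
&\leq\sum_k\rho\Big(\frac{\lambda_k-\lambda}h,\frac{\mu_k-\mu}h\Big)
\chi(\lambda_k)|e_k(x)|^2\\
&=\int_0^{t_0}\!\!\int_{S^1}e^{-it(\lambda\cos\theta+\mu\sin\theta)/h}
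\big[e^{itH_\theta/h}\chi(P)\big](x,x)\,d\theta\;b(t)\,t\,dt\\
&=(2\pi h)^{-n}\int_0^{t_0}\Big(\int_{S^1\times\R^n}e^{i(t/h)\Phi}\,
a|_{y=x}\,d\theta\,d\xi\Big)b(t)\,t\,dt+O(h^\infty).
\end{align*}
The sum here is finite, and the last line is \eqref{e:par}. For $x$ near $x_0$,
\eqref{e:nd} holds on the support of the amplitude. Lemma~\ref{l:sp} with $s=t/h$
bounds the inner integral by $C(1+t/h)^{-(n+1)/2}$, uniformly in $t$, $x$,
$\lambda$ and $\mu$. This proves \eqref{e:main}. Substituting $t=hs$,
$$
|u_h(x)|^2\leq Ch^{2-n}\int_0^{1/h}(1+s)^{\frac{1-n}2}\,ds\leq C'
\begin{cases}
h^{-1/2},&n=2,\\
h^{-1}|\log h|,&n=3,\\
h^{2-n},&n>3,
\end{cases}
$$
and Theorem~\ref{t:sup} follows. \qed

\section{Decay in the forbidden region: proof of Theorem \ref{t:decay}}

Each $p_j$ is a polynomial in $\xi$ of degree at most $m$, so it is defined for
complex covectors. For real $\eta$ in a bounded set,
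$p_j(x,\xi+i\eta)=p_j(x,\xi)+O(\langle\xi\rangle^{m-1})$. Thus \eqref{e:ell} gives,
for such $\eta$,
\begin{equation}\label{e:ellC}
|\mP(x,\xi+i\eta)-E|^2\geq c'|\xi|^{2m}-C' .
\end{equation}

\subsection{The action near a fold}\label{s:fold}
Let $(x_0,\xi_0)$ be a point of the caustic. We use the normal form of a fold
\cite[Theorem C.4.2]{Ho3}. It follows from the inverse function theorem and the
Morse lemma with parameters, so it holds in the analytic category. It gives
analytic coordinates $y=(y',y_n)$ on $\Lambda$ and $x=(x',x_n)$ on $M$, centered at
$(x_0,\xi_0)$ and $x_0$, in which $\Lambda$ is parametrized by
$$x=(y',-y_n^2),\qquad \xi=\xi(y).$$
In particular, points of $M\setminus K$ near $x_0$ have $x_n>0$.

Since $\Lambda$ is Lagrangian, $\xi\cdot dx=d\psi$ on $\Lambda$ near $y=0$, with
$\psi$ real and analytic. Explicitly, $\partial_{y'}\psi=\xi'$ and
$\partial_{y_n}\psi=-2y_n\xi_n$. Comparing mixed derivatives gives
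$\partial_{y_n}\xi'(0)=0$. Also $\partial_{y_n}x(0)=0$. As the parametrization is
an immersion, $\partial_{y_n}\xi_n(0)\neq0$, and we choose the sign of $y_n$ to
make this number positive.

Because $E$ is regular, the complex solutions of $\mP=E$ near $(x_0,\xi_0)$ form a
complex $n$-manifold, parametrized by the same formulas with $y\in\C^n$ small. So
for real $x$ near $x_0$ with $x_n>0$, the only solutions near $\xi_0$ are
$\zeta(x)=\xi(x',i\sqrt{x_n})$ and its complex conjugate. The action is
$$S(x)=\Im\psi(x',i\sqrt{x_n}),\qquad\text{so that}\qquad dS(x)=\Im\zeta(x).$$
Both $S$ and $dS$ tend to $0$ as $x_n\to0^+$, and
$$\partial_{x_n}S=\partial_{y_n}\xi_n(x',0)\sqrt{x_n}+O(x_n)>0 .$$
Thus $S$ is continuous on a neighborhood of $K$, and there it is smooth and
positive off $K$. Moreover, for $x\notin K$ near $x_0$ and $\zeta\in\C^n$ near
$\xi_0$,
\begin{equation}\label{e:roots}
\mP(x,\zeta)=E\quad\Longrightarrow\quad \Im\zeta=\pm dS(x)\neq0 .
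\end{equation}

\begin{lem}\label{l:gap}
There is an open set $W\supset K$ such that $\mP(x,\xi+it\,dS(x))\neq E$ for all
$x\in W\setminus K$, $\xi\in T^*_xM$ and $0\leq t<1$.
\end{lem}

\begin{proof}
Otherwise there are solutions $(x_k,\xi_k,t_k)$ with $x_k\notin K$ and
$x_k\to x_0\in\partial K$. Then $dS(x_k)\to0$, and $\xi_k$ is bounded by
\eqref{e:ellC}. Along a subsequence, $\xi_k+it_k\,dS(x_k)$ converges to a real
$\xi_0$, and $(x_0,\xi_0)$ lies on the caustic. For large $k$, \eqref{e:roots}
gives $t_k\,dS(x_k)=\pm dS(x_k)\neq0$. This is impossible for $0\leq t_k<1$.
\end{proof}

\subsection{A weighted estimate}
We use the semiclassical elliptic estimate \cite[Chapters 4 and 14]{Zw}. Let $A$ be
an $h$-differential operator of order $2m$ on $M$ whose coefficients converge in
$C^\infty$ as $h\to0$. If the limiting symbol is at least
$c\langle\xi\rangle^{2m}$, then for each $s$ and all small $h$,
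\begin{equation}\label{e:apriori}
\|v\|_{H_h^{s+2m}}\leq C_s\|Av\|_{H_h^s},\qquad v\in C^\infty(M).
\end{equation}

\begin{lem}\label{l:weight}
Let $w\in C^\infty(M;\R)$ satisfy $\mP(x,\xi+i\,dw(x))\neq E$ for all
$x\in\supp w$ and $\xi\in T_x^*M$. Then
$\|e^{w/h}u_h\|_{L^\infty}\leq Ch^{-n/2}$ for small $h$.
\end{lem}

\begin{proof}
The function $v=e^{w/h}u_h$ is annihilated by the $h$-differential operators
$L_j=e^{w/h}(P_j-E_j(h))e^{-w/h}$. Hence $Lv=0$, where $L=\sum_jL_j^*L_j$ has
limiting symbol
$$\ell(x,\xi)=|\mP(x,\xi+i\,dw(x))-E|^2 .$$
By \eqref{e:ellC} and the hypothesis, $\pi(\{\ell=0\})$ is compact and disjoint
from $\supp w$. Take $\kappa\in C^\infty(M;[0,1])$ equal to $1$ on the first set
and $0$ on the second. Then $\ell+\kappa\geq c\langle\xi\rangle^{2m}$, and
\eqref{e:apriori} with $A=L+\kappa$ gives
$$\|v\|_{H_h^{s+2m}}\leq C_s\|\kappa v\|_{H^s_h}.$$
Since $\kappa v=\kappa u_h$, the right side is bounded when $s=0$. By iteration,
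$v$ is bounded in every $H_h^s$. Now apply the Sobolev inequality
$\|v\|_{L^\infty}\leq Ch^{-n/2}\|v\|_{H_h^s}$ with $s>n/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:decay}}
Shrink the set $W$ of Lemma~\ref{l:gap} so that $S$ is continuous on $\overline W$,
and smooth and positive on $\overline W\setminus K$. Fix $\delta>0$ with
$S>2\delta$ on $\partial W$, and let $U=\{x\in W:S(x)<\delta\}$.

Given $\epsilon>0$, choose $F\in C^\infty(\R)$ that vanishes near $0$, is constant
on $[2\delta,\infty)$, and satisfies
$$0\leq F'<1,\qquad F(s)\geq s-\epsilon/2\quad\text{for }0\leq s\leq\delta .$$
For instance, take $F'\in C_c^\infty((0,2\delta);[0,1-\gamma])$ equal to $1-\gamma$
on $[\gamma,\delta]$, with $\gamma>0$ small.

Set $w=F(S)$ on $W$ and $w=F(2\delta)$ on $M\setminus W$. Then $w$ is smooth and
vanishes near $K$. On $W\setminus K$ we have $dw=F'(S)\,dS$, so the hypothesis of
Lemma~\ref{l:weight} holds there by Lemma~\ref{l:gap}. It holds on $M\setminus W$
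because there $dw=0$ and $x\notin K$. Consequently, for $x\in U$ and small $h$,
$$|u_h(x)|\leq C_\epsilon h^{-n/2}e^{(\epsilon/2-S(x))/h}
\leq e^{(\epsilon-S(x))/h},$$
as claimed. \qed

\section{An example}

We illustrate the hypotheses with the Liouville torus, one of the examples in
\cite[Section 4]{GT}. On $\R^2/\Z^2$, let $g=(a(x_1)+b(x_2))(dx_1^2+dx_2^2)$, with
$a$ and $b$ positive and real-analytic. The Laplacian belongs to a QCI system of
differential operators with symbols
$$p_1=\frac{\xi_1^2+\xi_2^2}{a+b},\qquad
p_2=\frac{b\,\xi_1^2-a\,\xi_2^2}{a+b}.$$
In terms of the angle $\omega$ on the circle $\Sigma_{x,1}$, we have
$p_2=b-(a+b)\sin^2\omega$. This is Morse for every $x$, so Theorem~\ref{t:sup}
gives $\|u_h\|_{L^\infty(M)}=O(h^{-1/4})$.

Next let $E=(1,E_2)$, where $E_2$ is a regular value of $b$ lying in its range. The
equation $\mP(x,\zeta)=E$ reads
$$\zeta_1^2=a(x_1)+E_2,\qquad \zeta_2^2=b(x_2)-E_2,$$
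so $K=\{b\geq E_2\}$. Two sheets, $\xi_1=\pm\sqrt{a+E_2}$, fold over each boundary
circle $\{x_2=x_2^0\}$ of $K$. Both give the same action,
$$S(x)=\Big|\int_{x_2^0}^{x_2}\sqrt{E_2-b(s)}\,ds\Big|,$$
and this is the decay rate in Theorem~\ref{t:decay}.

\end{document}
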